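\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\st}{st}

\begin{document}
\title[Parabolic orbits in twisted conjugacy classes]{On a dimension formula for orbits of parabolic subgroups in twisted conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

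\begin{abstract}
Let $C$ be a twisted conjugacy class in a connected semisimple group $G$ over an algebraically closed field of any characteristic, and let $P$ be any parabolic subgroup of $G$. We compute the largest dimension of a $P$-orbit in $C$ from the intersection of $C$ with one Bruhat cell. In particular, a dimension formula decides whether $P$ has an open orbit in $C$. When $P$ is a Borel subgroup and the characteristic is zero, this criterion is a theorem of J.-H. Lu. As an application, we express the codimension of a general $G$-orbit in any product of flag varieties of $G$ in terms of the Weyl group alone.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The main results}
Throughout, $\bk$ is an algebraically closed field of arbitrary characteristic and $G$ is a connected semisimple group over $\bk$. Choose a maximal torus $H$ in a Borel subgroup $B$, with Weyl group $W$, length function $l$ and set of simple roots $\Gamma$. Let $\theta$ be an automorphism of the algebraic group $G$ preserving $B$ and $H$; every automorphism becomes one of these after composition with an inner one. A $\theta$-twisted conjugacy class is an orbit $C$ of the action $g_1\cdot_\theta g=g_1g\theta(g_1)^{-1}$. In characteristic zero, J.-H. Lu \cite[Theorem 1.1]{Lu} proved that $B$ has an open orbit in $C$ exactly when
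\begin{equation}\label{eq-Lu}
\dim C=l(m_C)+\rk(1-m_C\theta),
\end{equation}
where $Bm_CB$ is the Bruhat cell that meets $C$ densely. We extend this to all parabolic subgroups and all characteristics. Ranks are computed on $\fa=X_*(H)\otimes\Q$.

For $J\subset\Gamma$, let $P_J\supset B$ be the standard parabolic subgroup and let $W^J=\{w\in W: w(\alpha)>0 \text{ for all }\alpha\in J\}$. Among the $w\in W^{\theta(J)}$ with $C\cap BwB\neq\emptyset$ there is a unique longest one (Lemma \ref{le-m}). We call it $m_{C,J}$.

\begin{theorem}\label{th-open}
Let $C$ be a $\theta$-twisted conjugacy class, $J\subset\Gamma$, and $m=m_{C,J}$. Then $P_J$ has an open orbit in $C$ if and only if
\begin{equation}\label{eq-open}
\dim C=l(m)+\rk(1-m\theta)+2\codim_C(C\cap BmB).
\end{equation}
\end{theorem}

Theorem \ref{th-open} follows from an exact formula that holds whether or not there is an open orbit. Let $N$ be the unipotent radical of $B$, and define $\eta:BwB\to H\dot w$ by $g\in N\eta(g)N$.

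\begin{theorem}\label{th-main}
With the same notation,
\begin{equation}\label{eq-main}
\max_{g\in C}\,\dim (P_J\cdot_\theta g)=l(m)+\min_Y\,\bigl(\dim\eta(Y)+2\codim_CY\bigr),
\end{equation}
where $Y$ runs over the irreducible components of $C\cap BmB$. The minimum is unchanged if $Y$ runs over all irreducible $B$-stable locally closed subsets of $C\cap BmB$.
\end{theorem}

For $J=\emptyset$ one has $m=m_C$, and \eqref{eq-open} is \eqref{eq-Lu}. In this case Theorem \ref{th-open} was first proved for $\theta={\rm Id}$ in characteristic zero by N. Cantarini, G. Carnovale and M. Costantini \cite{CCC}. For $\theta={\rm Id}$ it was extended to good odd characteristic by Carnovale \cite{Ca1}, and to every characteristic, through a classification of the spherical classes, by Costantini \cite[Theorem 4.1]{Co}. Carnovale \cite{Ca2} treated diagram involutions in good odd characteristic. These results concern only the Borel subgroup, and they leave out outer automorphisms in even or bad characteristic. At the other extreme $J=\Gamma$, one has $m=1$, and \eqref{eq-open} is the Steinberg--Spaltenstein dimension formula, which we use as an input.

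The second part of the paper treats products of flag varieties, for which \eqref{eq-main} becomes purely combinatorial. Let $\alpha_1,\dots,\alpha_l$ be a sequence of simple roots, with reflections $s_1,\dots,s_l$. A \emph{walk} for the word $s_1\cdots s_l$ is a sequence $z=(z_0,\dots,z_l)$ in $W$ such that, for each $j$, either
\[
z_j=z_{j-1}s_j,\qquad\text{or}\qquad z_j=z_{j-1}\ \text{ and }\ z_{j-1}(\alpha_j)<0.
\]
In the second case we call $j$ a \emph{stay} and put $\beta_j=z_{j-1}(\alpha_j)$. Let $\st(z)$ be the number of stays and $\rho(z)$ the dimension of the span of the $\beta_j$. The walk is \emph{closed} if $z_0=z_l=1$. A walk for a tuple $(w_1,\dots,w_p)\in W^p$ is a walk for a fixed concatenation of reduced words of the $w_i$.

\begin{theorem}\label{th-flags}
Let $J_1,\dots,J_p\subset\Gamma$. Among the tuples in $W^{J_1}\times\dots\times W^{J_p}$ that have a closed walk, exactly one has maximal total length. The smallest codimension of a $G$-orbit in $G/P_{J_1}\times\dots\times G/P_{J_p}$ is
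\[
\max_z\,\bigl(\st(z)-\rho(z)\bigr),
\]
where $z$ runs over the closed walks for this tuple. In particular, this codimension does not depend on $\bk$, and there is an open orbit if and only if the family $(\beta_j)$ is linearly independent for every such $z$.
\end{theorem}

Open orbits in these products were studied in characteristic zero by V. Popov \cite{Po} and R. Devyatov \cite{Dev}, with classifications in the case of equal factors. In type $A$ the question belongs to the theory of general representations of quivers \cite{Sch}.

Lu's argument needs a nondegenerate Killing form and separable orbit maps. We use instead an invariant $\omega$ built from $K_2$ and a valuation, and our proof involves no case-by-case analysis. Several ingredients come from elsewhere. The partition in \S\ref{sec-P} is due to G. Lusztig \cite{Lus}; see also \cite{He}. Walks are V. Deodhar's distinguished subexpressions \cite{Deo}. The invariant $\omega$ is modelled on the $K_2$-classes of V. Fock and A. Goncharov \cite{FG}, and its evaluation along a walk is modelled on A. Mellit's computation of the symplectic form on cells of character varieties \cite{Me}.

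We prove the inequality $\geq$ in \eqref{eq-main} in \S\ref{sec-P} and study $\omega$ in \S\ref{sec-omega}. Theorems \ref{th-open} and \ref{th-main} are proved in \S\ref{sec-proof}, and Theorem \ref{th-flags} in \S\ref{sec-flags}.

\subsection{Notation}
Let $\Delta$ be the root system and $\Delta_J$ the subsystem spanned by $J$. They have $\nu$ and $\nu_J$ positive roots respectively. Put $r=\dim H$, and write $P_J=L_JU_J$ for the Levi decomposition with $H\subset L_J$. Choose root subgroups $u_{\pm\alpha}$ and representatives $\dot s_\alpha$, for $\alpha\in\Gamma$, so that
\begin{equation}\label{eq-sl2}
u_\alpha(c)\dot s_\alpha=u_{-\alpha}(c^{-1})\,\alpha^\vee(c)\,u_\alpha(-c^{-1})\qquad(c\neq0).
\end{equation}

Replacing $\theta$ by $\Ad_h^{-1}\theta$ with $h\in H$ translates the twisted classes by $h$ and affects none of our statements. So we assume that $\theta$ has finite order, and put $\widehat G=G\rtimes\langle\theta\rangle$. The map $g\mapsto g\theta$ turns $\cdot_\theta$ into ordinary conjugation, which we denote by a dot, and we regard $C$ as a subset of $G\theta$. For $x=w\theta\in W\theta$, put $l(x)=l(w)$, $\dot x=\dot w\theta$ and $D_x=B\dot xB$, so that $\eta$ maps $D_x$ to $H\dot x$. The set $W^{\theta(J)}$ becomes
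\[
\cW^J=\{x\in W\theta: x(\alpha)>0\text{ for all }\alpha\in J\}.
\]

Fix a closed embedding $\widehat G\subset\SL_d$ with $H$ diagonal. Eigenvalues always refer to this embedding. Its weights $\epsilon_1,\dots,\epsilon_d$ define a positive definite form $(a,b)=\sum\epsilon_i(a)\epsilon_i(b)$ on $\fa$, invariant under $W$ and $\theta$.

\section{Orbits of a parabolic subgroup}\label{sec-P}

\subsection{Levi components}\label{sub-levi}
Let $x\in W\theta$ and let $K\subset\Gamma$ satisfy $x(K)=K$. Put $Q=P_K$, $L=L_K$ and $\Sigma=Q\dot xQ$. Every $g\in\Sigma$ can be written as
\begin{equation}\label{eq-levi}
g=u_1\lambda(g)u_2,\qquad u_1,u_2\in U_K,\quad\lambda(g)\in L\dot x.
\end{equation}
The element $\lambda(g)$ is unique. If we require $u_1\in \dot xU_K^-\dot x^{-1}$, where $U_K^-$ is opposite to $U_K$, then all three factors are unique and depend regularly on $g$. The map $\lambda$ is equivariant with respect to $Q\to L$, and $D_x=\lambda^{-1}((B\cap L)\dot x)$. Let $\chi(g)$ be the characteristic polynomial of $\lambda(g)$. It is $Q$-invariant.

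A unipotent group and an element normalizing it can be triangularized together. Hence $\lambda(g)$ and $\eta(g)$ have the same eigenvalues for $g\in D_x$. Each $H$-class in $H\dot x$ has dimension $\rk(1-x)$ and contains an element $t\dot x$ with $t\in H^x$. Taking powers, one sees that only finitely many of these classes have given eigenvalues. So for an irreducible $H$-stable locally closed subset $Y\subset D_x$,
\begin{equation}\label{eq-eta}
\dim\eta(Y)=\rk(1-x)+\dim\chi(Y).
\end{equation}

We use the following result of Steinberg \cite[Theorem 7.2]{St} and Spaltenstein \cite[II.10.15]{Sp}; the Jordan decomposition reduces its second assertion to unipotent elements. For $g\in L\dot x$, the variety $\mathcal B^L_g$ of Borel subgroups of $L$ normalized by $g$ is nonempty, and $\dim Z_L(g)=2\dim\mathcal B^L_g+\dim H^x$. In other words,
\begin{equation}\label{eq-Sp}
\dim\mathcal B^L_g=\nu_K-\tfrac12\bigl(\dim L\cdot g-\rk(1-x)\bigr).
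\end{equation}
In particular $\Sigma=Q\cdot D_x$.

\subsection{Two lemmas on $P$-orbits in $G\theta$}
Fix $J$ and put $P=P_J$. For $x\in\cW^J$, take $K$ to be the largest subset of $J$ with $x(K)=K$, and define $Q,L,\Sigma$ as above. Parts (1)--(3) of the next lemma belong to the theory in \cite{Lus,He}. We give a proof for completeness.

\begin{lemma}\label{le-pieces}
{\rm(1)} $G\theta$ is the disjoint union of the sets $P\cdot D_x$ for $x\in\cW^J$.

Let $x\in\cW^J$, $g\in\Sigma$ and $p\in P$.

{\rm(2)} If $p\cdot g\in\Sigma$, then $p\in Q$.

{\rm(3)} If $p\cdot g\in D_{x'}$ with $x'\in W\theta$, then $l(x')\geq l(x)$.

{\rm(4)} $\dim Z_{U_K}(g)\leq\nu-\nu_J-l(x)$.
\end{lemma}

\begin{proof}
For $g\in G\theta$, define parabolic subgroups $R_0=P$ and $R_{i+1}=(R_i\cap g^{-1}R_ig)U_{R_i}$, where $U_R$ denotes the unipotent radical of $R$. They decrease to a limit $R=R(g)$, and $R(p\cdot g)=pR(g)p^{-1}$ for $p\in P$.

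The groups $R$ and $g^{-1}Rg$ have a common Levi subgroup. The map $B_1\mapsto(g^{-1}B_1g\cap R)U_R$ on Borel subgroups of $R$ is induced by an automorphism of this Levi subgroup, so it has a fixed point $B_1$ by Steinberg's theorem. Since $g^{-1}B_1g\cap R_i\subset R_{i+1}$ for all $i$, we have $g^{-1}B_1g\cap P=g^{-1}B_1g\cap R$, and hence $(g^{-1}B_1g\cap P)U_J=B_1$. After conjugating by $P$ so that $B_1=B$, this says that $g\in D_x$ with $x\in\cW^J$.

For such $g$ one finds $R_i=P_{J_i}$, where $J_0=J$ and $J_{i+1}=\{\alpha\in J_i:x(\alpha)\in\Delta_{J_i}\}$. The sets $J_i$ decrease to $K$. Thus $R(g)=Q$ for all $g\in\Sigma$, which gives (2). If $g\in D_x$ and $p\cdot g\in D_{x'}$ with $x'\in\cW^J$, it follows in the same way that $p\in Q$. Then $x'\in xW_K$, so $x'=x$. This proves (1).

For (3) we may take $g\in D_x$. Let $p^{-1}\in ByB$ with $y\in W_J$. Then $gp^{-1}$ lies in the cell of $xy$, which has length $l(x)+l(y)$. But $gp^{-1}=p^{-1}(p\cdot g)$ lies in a cell of length at most $l(y)+l(x')$.

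For (4) we may take $g\in NH\dot x$. Write $\fu_I={\rm Lie}\,U_I$. The space $\mathfrak s=\fu_K\cap\Ad_g^{-1}\fu_K$ has dimension $\nu-\nu_K-l(x)$. If $\alpha\in\Delta_{J_i}\setminus\Delta_{J_{i+1}}$ is positive, then $x(\alpha)$ is positive and not in $\Delta_{J_i}$. So $\Ad_g\mathfrak g_\alpha\subset\fu_{J_i}$ and $\mathfrak g_\alpha\subset\mathfrak s$. By induction on $i$, we get $\fu_{J_i}\subset(1-\Ad_g)\mathfrak s+\fu_J$ for all $i$. Therefore $1-\Ad_g$ has rank at least $\nu_J-\nu_K$ on $\mathfrak s$. Its kernel on $\mathfrak s$ contains ${\rm Lie}\,Z_{U_K}(g)$.
\end{proof}

Since $C$ is irreducible, there is a unique $m\in\cW^J$ such that $C^\circ=C\cap(P\cdot D_m)$ is dense in $C$. For the rest of this section, $K,Q,L,\Sigma$ are those attached to $m$, and $X=C\cap\Sigma$.

\begin{lemma}\label{le-m}
The element $m$ is the unique longest $x\in\cW^J$ with $C\cap D_x\neq\emptyset$. The variety $X$ is irreducible of dimension $\dim C-(\nu_J-\nu_K)$. For $g\in X$ one has $Z_P(g)=Z_Q(g)$ and $\codim_C(P\cdot g)=\codim_X(Q\cdot g)$.
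\end{lemma}

\begin{proof}
As $P/B$ is complete, $P\cdot A$ is closed whenever $A$ is closed and $B$-stable. So $C\subset P\cdot\overline{D_m}$, and the first assertion follows from Lemma \ref{le-pieces}(1) and (3).

Let $X_1$ be an irreducible component of $X$ and let $A$ be the closure of $X_1\cap D_m$ in $G\theta$. By Lemma \ref{le-pieces}(3), an element of $A\cap C^\circ$ lies in $D_m$, and hence in $X_1$. Thus $P\cdot X_1=(P\cdot A)\cap C^\circ$ is closed in the irreducible set $C^\circ$. So $P\cdot X_1=C^\circ$ for some $X_1$, and then $X=X_1$ by Lemma \ref{le-pieces}(2). That statement also shows that $P\times^QX\to C^\circ$ is bijective, which gives the rest.
\end{proof}

\subsection{A lower bound}

\begin{proposition}\label{pr-lower}
There is an irreducible component $Y$ of $C\cap D_m$ such that
\[
\max_{g\in C}\dim P\cdot g\ \geq\ l(m)+\dim\eta(Y)+2\codim_CY.
\]
\end{proposition}

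\begin{proof}
Let $e=\dim\chi(X)$. Let $f$ be the largest dimension of an $L$-class in $\lambda(X)$, attained on an open subset $X'\subset X$. Project the variety $\{(g,qB)\in X'\times Q/B:q^{-1}\cdot g\in D_m\}$ to its two factors. The fibre over $g$ is $\mathcal B^L_{\lambda(g)}$, so \eqref{eq-Sp} gives
\[
\dim(X'\cap D_m)=\dim X-\tfrac12\bigl(f-\rk(1-m)\bigr).
\]
Hence some component $Y$ of $C\cap D_m$ has $2\codim_CY\leq2(\nu_J-\nu_K)+f-\rk(1-m)$. By \eqref{eq-eta}, $\dim\eta(Y)\leq\rk(1-m)+e$. It therefore suffices to show that
\begin{equation}\label{eq-lower}
\dim P\cdot g\geq l(m)+2(\nu_J-\nu_K)+f+e
\end{equation}
for the generic point $g\in X(F)$, where $F$ is an algebraic closure of $\bk(X)$. We work over $F$. Let $Z=Z_Q(g)$, and let $Z_1\subset Z_L(\lambda(g))$ be its image in $L$. We have $\dim P=\nu+\nu_J+r$ and $\dim Z_L(\lambda(g))=2\nu_K+r-f$. So by Lemma \ref{le-pieces}(4), \eqref{eq-lower} will follow once we know that $Z_1$ has codimension at least $e$ in $Z_L(\lambda(g))$.

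After conjugating by $Q(F)$, we may choose maximal tori $S_0$ of $Z$ and $S$ of $Z_L(\lambda(g))$ with $S_0\subset S\subset H$. Both are defined over $\bk$. Since $S_0$ is a maximal torus of $Z_1$, the codimension in question is at least $\dim S-\dim S_0$.

Some positive power $s=\lambda(g)_{\rm ss}^M$ of the semisimple part of $\lambda(g)$ lies in a central torus of $Z_L(\lambda(g))$, and therefore in $S$. The torus $S_0$ centralizes $g$, so it centralizes the three unique factors in \eqref{eq-levi}. On each weight space $E$ of $S_0$ in $F^d$ we thus have
\[
\det(s|E)=\det(\lambda(g)|E)^M=\det(g|E)^M.
\]
This lies in $\bk$, because $g\in C(F)$ has its eigenvalues in $\bk$. The homomorphism $t\mapsto(\det(t|E))_E$ on $S$ is defined over $\bk$ and has finite kernel on $S_0$. So $s$ lies in a $\bk$-subvariety of dimension at most $\dim S-\dim S_0$. The eigenvalues of $s$ generate a field of transcendence degree $e$ over $\bk$, whence $e\leq\dim S-\dim S_0$.
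\end{proof}

\section{The invariant $\omega$}\label{sec-omega}

\subsection{Canonical lifts}
In this section $F\supset\bk$ is an algebraically closed field with a valuation $v$, of any rank, that is trivial on $\bk$. Let $\cO$ be the valuation ring. The value group $V$ is a $\Q$-vector space, and we put $A=\bigwedge^2_\Q V$.

We recall three facts about the Steinberg group. For a commutative local ring $R$, the map $\St(R)\to\SL(R)$ is a central extension whose kernel $K_2(R)$ is generated by the symbols $\{a,b\}$ with $a,b\in R^\times$ \cite[III.5.10.5]{We}. For a field, bimultiplicativity and $\{a,1-a\}=1$ are defining relations among the symbols \cite[Theorem 11.1]{Mi}. Lifts of diagonal matrices $(a_i)$ and $(b_i)$ of determinant one have commutator $\prod\{a_i,b_i\}$ \cite[Lemma 8.3]{Mi}.

Since $v(a)\wedge v(1-a)=0$, there is a homomorphism $K_2(F)\to A$ sending $\{a,b\}$ to $v(a)\wedge v(b)$. Pushing out $\St(F)$ along it gives a central extension $E_v$ of $\SL(F)$ by $A$. We write $[a]\in E_v$ for the image of $a\in A$. Lifts of $t,t'\in H(F)$ have commutator $[\langle v(t),v(t')\rangle]$, where $v(t),v(t')\in\fa\otimes V$ and
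\[
\langle a\otimes\gamma,\,a'\otimes\gamma'\rangle=(a,a')\,\gamma\wedge\gamma'.
\]
Call $g\in\SL_d(F)$ \emph{bounded} if its eigenvalues lie in $\cO^\times$.

\begin{lemma}\label{le-lift}
{\rm(1)} Bounded elements $g$ have canonical lifts $\wt g\in E_v$, compatible with conjugation by $\SL_d(F)$. The map $g\mapsto\wt g$ is multiplicative on $\SL_d(\cO)$, and on $U(F)\langle n\rangle$ whenever $U$ is a unipotent subgroup normalized by a bounded element $n$.

{\rm(2)} There is a section $\sigma:H(F)\to E_v$, equivariant under $N_{\widehat G}(H)(\bk)$, such that $\sigma(t)=\wt t$ for $t\in H(\cO)$ and
\[
\sigma(t)\sigma(t')=[\tfrac12\langle v(t),v(t')\rangle]\,\sigma(tt').
\]

{\rm(3)} The relation \eqref{eq-sl2} holds in $E_v$ if $\alpha^\vee(c)$ is lifted by $\sigma$ and the other factors are lifted canonically.
\end{lemma}

\begin{proof}
(1) The group $K_2(\cO)$ maps to zero in $A$. So $\St(\cO)\to E_v$ defines a splitting $g\mapsto\wt g$ over $\SL_d(\cO)$. Finitely many upper triangular bounded matrices can be conjugated into $\SL_d(\cO)$ by one diagonal matrix. In particular every bounded element is conjugate into $\SL_d(\cO)$, and we define its lift by conjugating back.

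To see that this is well defined, we must show that the splitting commutes with conjugation by $h\in\SL_d(F)$ on the group $\SL_d(\cO)\cap h^{-1}\SL_d(\cO)h$. By the theory of elementary divisors we may take $h$ diagonal. Gaussian elimination then shows that this group is generated by the elementary and the diagonal matrices it contains. For elementary matrices the claim is a standard identity in $\St(F)$ \cite[\S9]{Mi}. For diagonal matrices it follows from the commutator formula. Finally, $U(F)\langle n\rangle$ is triangularizable, so each of its finitely generated subgroups is conjugate into $\SL_d(\cO)$.

(2) Divide the product of any two elements of the preimage of $H(F)$ by the square root in $A$ of their commutator. This defines an abelian group law on the preimage. As $A$ is a $\Q$-vector space, this abelian group has a retraction onto $A$ that kills the canonical lifts of $H(\cO)$. Average the retraction over the finite group $N_{\widehat G}(H)/H$, and let $\sigma(t)$ be the lift of $t$ in its kernel.

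(3) For $c=1$ all factors lie in $G(\bk)\subset\SL_d(\cO)$, so the relation holds. Conjugate it by $\sigma(t)$, where $t=\alpha^\vee(\sqrt c)$, and use $\sigma(t)\wt{\dot s}_\alpha\sigma(t)^{-1}=\wt{\dot s}_\alpha\sigma(\alpha^\vee(c))^{-1}$.
\end{proof}

Compatibility with conjugation has the following consequence. If $u_1,u_2$ are unipotent and $\hat g$ is any lift of $g$, then
\begin{equation}\label{eq-unique}
u_1gu_2=g\quad\Longrightarrow\quad\wt u_1\hat g\,\wt u_2=\hat g.
\end{equation}

\subsection{Definition and properties of $\omega$}
Use the notation of \S\ref{sub-levi}. Let $g\in\Sigma(F)$ be such that $g$ and $\lambda(g)$ are bounded. Write $g$ as in \eqref{eq-levi}, and define $\omega_v(g)\in A$ by
\[
\wt u_1\,\wt{\lambda(g)}\,\wt u_2=[\omega_v(g)]\,\wt g.
\]
By \eqref{eq-unique}, this does not depend on the choice of $u_1$ and $u_2$. The \emph{rank} of $\omega_v(g)$ is its rank as an alternating form on $V^*$.

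Let $F_1$ be an algebraic closure of $F((\tau))$, and let $R\subset F_1$ be the $\tau$-adic valuation ring, with residue field $F$. The preimage $\cO_1\subset R$ of $\cO$ is the ring of a valuation $v_1$ on $F_1$ that extends $v$. For $a\in R^\times$ one has $v_1(a)=v(a(0))$, where $a(0)\in F$ is the reduction of $a$.

\begin{lemma}\label{le-omega}
{\rm(1)} $\omega_v$ is invariant under conjugation by $Q(F)$. On $D_x(F)$ it agrees with the invariant defined using $K=\emptyset$.

{\rm(2)} If $g$ is defined over an algebraically closed subfield $F_0\supset\bk$, then $\omega_v(g)$ has rank at most $\dim_\Q v(F_0^\times)$.

{\rm(3)} If $g_1\in\Sigma(R)$ reduces to $g$, then $\omega_{v_1}(g_1)$ is defined and equals $\omega_v(g)$.
\end{lemma}

\begin{proof}
Invariance under $L(F)$ and under $U_K(F)$ is immediate from Lemma \ref{le-lift}(1). For $g\in D_x(F)$ we have $\lambda(g)=u\,\eta(g)$ with $u\in(N\cap L)(F)$, and this group is normalized by $\eta(g)$. So $\wt{\lambda(g)}=\wt u\,\wt{\eta(g)}$, which proves (1). In (2), the construction can be carried out over $F_0$, so $\omega_v(g)\in\bigwedge^2v(F_0^\times)$.

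For (3), the element $g_1$ and its three unique factors in \eqref{eq-levi} lie in $\SL_d(R)$. They are bounded for $v_1$, because their reductions are bounded for $v$. Each of them can be triangularized by $\SL_d(R)$, and then conjugated into $\SL_d(\cO_1)$ by a diagonal matrix over $F$. So each has a lift to $\St(R)$ that is conjugate to an element of the image of $\St(\cO_1)$. Such a lift maps to the canonical lift in $E_{v_1}$, and to the canonical lift of the reduction in $E_v$. Hence $\omega_{v_1}(g_1)$ and $\omega_v(g)$ are the images of one element of $K_2(R)$. The two maps from $K_2(R)$ agree on symbols, so the images are equal.
\end{proof}

\subsection{Walks}\label{sub-walk}
We recall the computation behind Deodhar's decomposition. Let $\alpha_1,\dots,\alpha_l\in\Gamma$, $h_0\in G(F)$ and $a_1,\dots,a_l\in F$. Put
\[
h_j=h_{j-1}u_{\alpha_j}(a_j)\dot s_j,\qquad n_j=\eta(h_j),
\]
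and let $z_j\in W$ be the image of $n_j$. Write $h_{j-1}=u\,n_{j-1}u_{\alpha_j}(b_j)u'$ with $u\in N$ and $u'\in U_{\{\alpha_j\}}$, where $b_j$ is a regular function of $h_{j-1}$ on its Bruhat cell. Put $c_j=a_j+b_j$. Then $h_j\in Nn_{j-1}u_{\alpha_j}(c_j)\dot s_jN$, and by \eqref{eq-sl2} there are three cases:
\begin{itemize}
\item[] \emph{up}: $z_{j-1}(\alpha_j)>0$, $c_j$ is arbitrary, and $n_j=n_{j-1}\dot s_j$;
\item[] \emph{down}: $z_{j-1}(\alpha_j)<0$, $c_j=0$, and $n_j=n_{j-1}\dot s_j$;
\item[] \emph{stay}: $z_{j-1}(\alpha_j)<0$, $c_j\neq0$, and $n_j=n_{j-1}\alpha_j^\vee(c_j)=\beta_j^\vee(c_j)n_{j-1}$.
\end{itemize}
So $z=(z_j)$ is a walk. If $l(z_l)=l(z_0)$, it has $(l-\st(z))/2$ up steps.

Now let $x=s_1\cdots s_l\theta$, and let $z$ be a walk with $z_l=\theta(z_0)$. Let $\Pi$ be the space of sequences $\mu=(\mu_0,\dots,\mu_l)$ in $\fa$ such that $\mu_l=\theta\mu_0$, $\mu_j-\mu_{j-1}\in\Q\beta_j^\vee$ when $j$ is a stay, and $\mu_j=\mu_{j-1}$ otherwise. Define an alternating form on $\Pi$ by
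\[
\Omega(\mu,\mu')=\sum_j\bigl((\mu_{j-1},\mu'_j)-(\mu_j,\mu'_{j-1})\bigr)=\sum_j(\mu_{j-1}+\mu_j,\ \mu'_j-\mu'_{j-1}).
\]
The two sums agree because $(\mu_l,\mu_l')=(\mu_0,\mu_0')$.

\begin{lemma}\label{le-linear}
Every subspace $\Pi'\subset\Pi$ satisfies
\[
2\dim\Pi'\leq\st(z)+\dim\fa^\theta+\dim\fa^x+\rk(\Omega|_{\Pi'}).
\]
\end{lemma}

\begin{proof}
Let $\mathfrak z\subset\fa^\theta$ be the subspace orthogonal to all the $\beta_j^\vee$. The space $\Pi$ is the kernel of
\[
\phi:\fa\times\Q^{\st(z)}\to\fa,\qquad(\mu_0,\gamma)\mapsto(1-\theta)\mu_0+\textstyle\sum\gamma_j\beta_j^\vee.
\]
The image of $\phi$ is $\mathfrak z^\perp$, so $\dim\Pi=\st(z)+\dim\mathfrak z$.

Let $\mu\in\ker\Omega$. The functional $(\mu_0',\gamma')\mapsto\sum\gamma_j'(\mu_{j-1}+\mu_j,\beta_j^\vee)$ vanishes on $\ker\phi$, so it equals $(2\kappa,\phi(\,\cdot\,))$ for some $\kappa\in\fa$. This means that $\kappa\in\fa^\theta$ and
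\begin{equation}\label{eq-kappa}
(\mu_{j-1}+\mu_j-2\kappa,\ \beta_j^\vee)=0\quad\text{for every stay }j.
\end{equation}
Consider all pairs $(\mu,\kappa)\in\Pi\times\fa^\theta$ satisfying \eqref{eq-kappa}. At a stay, $\mu_j-\kappa=s_{\beta_j}(\mu_{j-1}-\kappa)$. So the vectors $\xi_j=z_j^{-1}(\mu_j-\kappa)$ satisfy $\xi_j=s_j\xi_{j-1}$ at every step. Since $\xi_l=\theta\xi_0$, we get $\xi_0\in\fa^x$. The pair is determined by $(\kappa,\xi_0)$, and the pairs with $\mu=0$ form a copy of $\mathfrak z$. Hence
\[
\dim\ker\Omega\leq\dim\fa^\theta+\dim\fa^x-\dim\mathfrak z.
\]
It remains to use the inequality $2\dim\Pi'\leq\dim\Pi+\dim\ker\Omega+\rk(\Omega|_{\Pi'})$, which holds for any alternating form.
\end{proof}

\subsection{The rank of $\omega$}

\begin{proposition}\label{pr-rank}
Let $x\in W\theta$ and $n\in H\dot x$, and let $Y$ be an irreducible locally closed subset of $C\cap NnN$. Then there are a valued field $(F,v)$ as above and a point $y\in Y(F)$ such that
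\[
\rk\omega_v(y)\geq2\dim Y-\dim C-l(x)+\rk(1-x).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: an auxiliary variety.} Let $g\in C$. By \eqref{eq-Sp} for $L=G$, the set of $h\in G$ with $h\cdot g\in B\theta$ has dimension $2\nu+r-\frac12(\dim C-\rk(1-\theta))$. The elements $\eta(h\cdot g)$ lie in finitely many $H$-classes, each of dimension $\rk(1-\theta)$. So we can choose $n'\in H\theta$ such that the variety
\[
\mathcal X=\{(h,y)\in G\times Y:\ h\cdot y\in Nn'\}
\]
satisfies
\begin{equation}\label{eq-X1}
2\dim\mathcal X\geq2\dim Y+4\nu+r+\dim\fa^\theta-\dim C.
\end{equation}
Let $F$ be an algebraic closure of the function field of a component of $\mathcal X$ of maximal dimension, and let $(h,y)\in\mathcal X(F)$ be its generic point.

\emph{Step 2: counting parameters.} Take a reduced expression $x=s_1\cdots s_l\theta$, and write $n=\dot s_1\cdots\dot s_ln''$ with $n''\in H(\bk)\theta$. Then
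\begin{equation}\label{eq-y}
y=u_{\alpha_1}(a_1)\dot s_1\cdots u_{\alpha_l}(a_l)\dot s_l\,n''u
\end{equation}
with $a_j\in F$ and $u\in N(F)$. Apply \S\ref{sub-walk} with $h_0=h$. The condition defining $\mathcal X$ reads
\begin{equation}\label{eq-close}
h_ln''u=u'n'h_0\quad\text{for some }u'\in N(F).
\end{equation}
Hence $n_ln''=n'n_0$ and $z_l=\theta(z_0)$.

Write $n_j=t_j\dot z_j$ with $t_j\in H(F)$ and $\dot z_j\in N_G(H)(\bk)$. We choose $\dot z_j=\dot z_{j-1}$ at a stay and $\dot z_j=\dot z_{j-1}\dot s_j$ otherwise. Then $t_j=t_{j-1}\beta_j^\vee(c_j)$ at a stay, $t_j=t_{j-1}$ otherwise, and $t_l\in\theta(t_0)H(\bk)$.

Let $\delta$ be the transcendence degree over $\bk$ of the field generated by the $\epsilon_i(t_j)$. Over this field, $h\in Nn_0N$ contributes at most $\nu+l(z_0)$ to the transcendence degree. Given $h_{j-1}$ as well, $a_j=c_j-b_j$ is algebraic unless $j$ is an up step. Given $h_0$ and $h_l$, \eqref{eq-close} confines $u$ to one coset of $N\cap h^{-1}Nh$, which has dimension $\nu-l(z_0)$. Therefore
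\begin{equation}\label{eq-X2}
2\dim\mathcal X\leq2\delta+4\nu+l(x)-\st(z).
\end{equation}

\emph{Step 3: the valuation.} Choose $\delta$ algebraically independent elements among the $\epsilon_i(t_j)$. The field they generate over $\bk$ has a monomial valuation that gives them $\Q$-linearly independent values. Extend it to a valuation $v$ of $F$, and put $\mu_j=v(t_j)$. Then $(\mu_j)\in\Pi\otimes V$. This element defines a linear map $V^*\to\Pi$, whose image $\Pi'$ has dimension at least $\delta$.

\emph{Step 4: computing $\omega_v(y)$.} Let $\hat n_0=\sigma(t_0)\wt{\dot z}_0$, and lift $h_0$ to $\hat h_0\in\wt N\hat n_0\wt N$, where $\wt N$ is the canonical lift of $N(F)$. Put $\hat h_j=\hat h_{j-1}\wt{u_{\alpha_j}(a_j)}\,\wt{\dot s}_j$. By Lemma \ref{le-lift}, the computation in \S\ref{sub-walk} remains valid in $E_v$. So $\hat h_j\in\wt N\hat n_j\wt N$, where $\hat n_j=\hat n_{j-1}\sigma(\alpha_j^\vee(c_j))$ at a stay and $\hat n_j=\hat n_{j-1}\wt{\dot s}_j$ otherwise. By Lemma \ref{le-lift}(2),
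\[
\hat n_l=\Bigl[\tfrac12\sum_j\langle\mu_{j-1},\mu_j\rangle\Bigr]\sigma(t_l)\wt{\dot z}_l.
\]
Since the word is reduced, the root elements in \eqref{eq-y} stay in $N$ when they are moved to the left. So the product of the canonical lifts of the factors in \eqref{eq-y} is $[\omega_v(y)]\,\wt y$. Also $\hat h_0\wt y\,\hat h_0^{-1}=\wt u'\wt n'$. Thus \eqref{eq-close} lifts to $\hat h_l\wt n''\wt u=[\omega_v(y)]\,\wt u'\wt n'\hat h_0$, and \eqref{eq-unique} gives
\[
\hat n_l\wt n''=[\omega_v(y)]\,\wt n'\hat n_0.
\]
On the other hand, $n_ln''=n'n_0$ and $t_l\in\theta(t_0)H(\bk)$ give $\sigma(t_l)\wt{\dot z}_l\wt n''=\wt n'\hat n_0$. Hence
\[
2\,\omega_v(y)=\sum_j\langle\mu_{j-1},\mu_j\rangle.
\]
As a form on $V^*$, the right side is the pullback of $\Omega$. So $\rk\omega_v(y)=\rk(\Omega|_{\Pi'})$, and Lemma \ref{le-linear} yields
\[
2\delta\leq\st(z)+\dim\fa^\theta+\dim\fa^x+\rk\omega_v(y).
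\]
Together with \eqref{eq-X1} and \eqref{eq-X2}, this proves the proposition.
\end{proof}

\section{Proof of Theorems \ref{th-open} and \ref{th-main}}\label{sec-proof}

\subsection{An upper bound}

\begin{proposition}\label{pr-upper}
In the notation of \S\ref{sub-levi}, let $X$ be an irreducible $Q$-stable locally closed subset of $C\cap\Sigma$, and let $c$ be the smallest codimension of a $Q$-orbit in $X$. Then every irreducible $H$-stable locally closed subset $Y\subset X\cap D_x$ satisfies
\[
2\dim Y\leq\dim C+l(x)+\dim\eta(Y)+c.
\]
\end{proposition}

\begin{proof}
Put $e=\dim\chi(Y)$, so that $\dim\eta(Y)=\rk(1-x)+e$ by \eqref{eq-eta}. Let $\bk'$ be an algebraic closure of the function field of $\overline{\eta(Y)}$, and let $n$ be the generic point of this variety. The fibre of $\eta|_Y$ over $n$ has dimension $\dim Y-\dim\eta(Y)$. Apply Proposition \ref{pr-rank} over $\bk'$ to a component of this fibre. We obtain $(F,v)$, with $v$ trivial on $\bk'$, and $y\in Y(F)$ with $\eta(y)=n$ such that
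\[
\rk\omega_v(y)\geq2\dim Y-\dim\eta(Y)-e-\dim C-l(x).
\]
It remains to prove that $\rk\omega_v(y)\leq c-e$.

By Rosenlicht's theorem, some dense open $Q$-stable subset $X^\circ\subset X$ has a geometric quotient, of dimension $c$. As $X$ is irreducible, there is a curve in $X_F$ through $y$ that meets $X_F^\circ$. In the notation of Lemma \ref{le-omega}, it gives a point $y_1\in X(R)\cap X^\circ(F_1)$ that reduces to $y$. The image of $y_1$ in the quotient is defined over an algebraically closed subfield $F_0\subset F_1$ of transcendence degree at most $c$ over $\bk$. So $y_1$ is $Q(F_1)$-conjugate to a point $y_0\in X(F_0)$. By Lemma \ref{le-omega},
\[
\omega_v(y)=\omega_{v_1}(y_1)=\omega_{v_1}(y_0),\qquad\rk\omega_{v_1}(y_0)\leq\dim_\Q v_1(F_0^\times).
\]
The eigenvalues of $\lambda(y_1)$ are those of $\lambda(y_0)$, so they lie in $F_0$. They reduce to the eigenvalues of $n$, which lie in $\bk'$ and generate a field of transcendence degree $e$ over $\bk$. Thus the residue field of $v_1|_{F_0}$ has transcendence degree at least $e$ over $\bk$. By Abhyankar's inequality, this degree and $\dim_\Q v_1(F_0^\times)$ add up to at most $c$. Hence $\dim_\Q v_1(F_0^\times)\leq c-e$.
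\end{proof}

\subsection{Proof of Theorem \ref{th-main}}
Take $x=m$ and $X=C\cap\Sigma$ as in Lemma \ref{le-m}. By that lemma, $X$ is irreducible and $c=\dim C-\max_{g\in C}\dim P\cdot g$. Proposition \ref{pr-upper} then says that
\[
\max_{g\in C}\dim P\cdot g\leq l(m)+\dim\eta(Y)+2\codim_CY
\]
for every irreducible $B$-stable locally closed $Y\subset C\cap D_m$. By Proposition \ref{pr-lower}, equality holds for some irreducible component $Y$. \qed

\subsection{Proof of Theorem \ref{th-open}}
By \eqref{eq-main} and \eqref{eq-eta}, with $m$ regarded as an element of $W\theta$,
\[
\max_{g\in C}\dim P\cdot g\geq l(m)+\rk(1-m)+2\codim_C(C\cap D_m).
\]
So \eqref{eq-open} implies that $P$ has an open orbit. Conversely, suppose that $P$ has an open orbit. By Lemma \ref{le-m}, $Q$ has a dense orbit in $X$, so $\chi$ is constant on $X$. Then $\dim\eta(Y)=\rk(1-m)$ for every component $Y$ of $C\cap D_m$, and \eqref{eq-main} reduces to \eqref{eq-open}. \qed

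\begin{remark}
Suppose that $P_J$ has only finitely many orbits in $C$. Applying Proposition \ref{pr-upper} to single $Q$-orbits gives
\[
2\dim(C\cap BwB)\leq\dim C+l(w)+\rk(1-w\theta)
\]
for every $w\in W^{\theta(J)}$ whose cell meets $C$. We have not determined whether these inequalities also imply finiteness for general $J$.
\end{remark}

\section{Products of flag varieties}\label{sec-flags}

\subsection{Proof of Theorem \ref{th-flags}}
We apply Theorem \ref{th-main} to the group $G^p$, with $\theta(g_1,\dots,g_p)=(g_2,\dots,g_p,g_1)$. The twisted class of the identity is
\[
C=\{(g_1,\dots,g_p):g_1\cdots g_p=1\}\cong G^p/G,
\]
where $G$ is embedded diagonally. It has dimension $(p-1)(2\nu+r)$. Take $P=P_{J_p}\times P_{J_1}\times\dots\times P_{J_{p-1}}$, so that $W^{\theta(J)}$ is $W^{J_1}\times\dots\times W^{J_p}$. The $P$-orbits in $C$ correspond to the $G$-orbits in $\prod G/P_{J_i}$, and the correspondence preserves codimension.

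Fix a tuple $(w_1,\dots,w_p)$, with concatenated word $s_1\cdots s_l$. An element of $\prod Bw_iB$ can be written uniquely as $g_i=q_{i-1}^{-1}y_iq_i$. Here $q_0=1$, $q_i\in B$, and $y_i$ is the product of the $u_{\alpha_j}(a_j)\dot s_j$ over the $i$-th block of the word. Apply \S\ref{sub-walk} with $h_0=1$. Then $g_1\cdots g_p=h_lq_p$. So $(g_i)\in C$ if and only if the walk is closed and $q_p=h_l^{-1}$.

It follows that $C\cap\prod Bw_iB$ is the disjoint union, over the closed walks $z$, of locally closed subsets
\[
Y_z\cong(\bk^\times)^{\st(z)}\times\bk^{(l-\st(z))/2}\times B^{p-1}.
\]
These are $B^p$-stable, because an element of $B^p$ translates all the flags $h_jB$ by a single element of $B$. In particular, the intersection is nonempty exactly when a closed walk exists. The first assertion of the theorem now follows from Lemma \ref{le-m}.

The value of $\eta$ at $(g_i)$ is equivalent to the data $\eta(q_1),\dots,\eta(q_p)$. On $Y_z$ the first $p-1$ of these are arbitrary. Independently of them, $\eta(q_p)=n_l^{-1}$ runs over a coset of the torus generated by the images of the $\beta_j^\vee$. So $\dim\eta(Y_z)=(p-1)r+\rho(z)$, and
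\[
\dim C-\bigl(l+\dim\eta(Y_z)+2\codim_CY_z\bigr)=\st(z)-\rho(z).
\]
Each irreducible component of the intersection contains some $Y_z$ as a dense subset. So the formula follows from the two forms of Theorem \ref{th-main}. \qed

\begin{example}
Let $G={\rm Sp}_4$ with $\alpha_2$ the long simple root, and take all $J_i=\{\alpha_1\}$. Each factor is then the Lagrangian Grassmannian, and the longest element of $W^{J_i}$ is $w=s_2s_1s_2$. A closed walk for $(w,\dots,w)$ goes up along the first block and down along the last, so the middle blocks must lead from $w$ to $w$.

For $p=3$ the only possibility is (down, stay, up). It has $\st=\rho=1$, so there is an open orbit.

For $p=4$ the walk (stay, up, stay, stay, down, stay) has four stays, with roots $-\alpha_2$ and $-2\alpha_1-\alpha_2$ each occurring twice. Every other closed walk has at most two stays. So a general orbit has codimension $4-2=2$, in every characteristic.
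\end{example}

\end{document}
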